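\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,ytableau}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mydef}[1]{{\bf #1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\inv}{{\sf inv}}
\newcommand{\width}{{\sf width}}
\newcommand{\low}{{\sf low}}
\newcommand{\gap}{{\tt gap}}
\newcommand{\KPipes}{\overline{\sf Pipes}}
\newcommand{\KSEYD}{\overline{\sf SEYD}}
\newcommand{\Dtop}{D_{\tt top}}
\newcommand{\Kzip}{D_{\tt zip}^{K}}
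\newcommand{\KL}{\mathbb{C}[{\bf z}^v]/J_{v,w}}

\begin{document}

\title[Regularity via longest diagonals]{Regularity of $321$-avoiding Kazhdan--Lusztig varieties via longest diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Robichaux's theorem on the Castelnuovo--Mumford regularity of $321$-avoiding Kazhdan--Lusztig varieties. The proof expresses the regularity, for every pair of indexing permutations, as a sum of lengths of longest diagonals in explicit skew shapes. For lower decomposable pairs, Robichaux's zip algorithm evaluates this sum. Outside that class, an example shows that the algorithm can fail to produce a diagram.
\end{abstract}

\maketitle

\section{Introduction}
\emph{Kazhdan--Lusztig varieties} are affine slices that record the local geometry of Schubert varieties. Woo--Yong \cite{WY08,WY12} described their equations and $K$-polynomials. When the indexing permutations avoid the pattern $321$, the coordinate ring is graded and Cohen--Macaulay, so the $K$-polynomial determines its \emph{Castelnuovo--Mumford regularity}.

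Robichaux \cite{Rob} turned this into the problem of finding a largest \emph{$K$-skew excited Young diagram}, and gave an algorithm that solves the problem for \emph{lower decomposable} pairs. The proof of optimality there uses a second iterative algorithm, which partitions a diagram into zig-zags.

We instead sort the plusses of a diagram by how far they have traveled. The surplus plusses at any one level form a diagonal, and the diagonals at different levels can be prescribed independently. These two observations solve the problem for all pairs, and no partition into zig-zags is needed.

\subsection{Summary of Results}
We reprove \cite[Theorem~1.1]{Rob}. The set $\KSEYD(v,w)$ of $K$-skew excited Young diagrams is defined in Section~\ref{sec:seyd}. The zip diagram $\Kzip(v,w)$ and lower decomposability are defined in Section~\ref{sec:zip}.

\begin{theorem}\label{thm:main}
For $321$-avoiding permutations $v\geq w$,
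\[\reg(\KL)=\max\{|D| : D\in\KSEYD(v,w)\}-\inv(w).\]
This number is at least $|\Kzip(v,w)|-\inv(w)$ whenever $\Kzip(v,w)$ exists. If the pair is lower decomposable, then $\Kzip(v,w)$ exists and equality holds.
\end{theorem}

The words ``whenever $\Kzip(v,w)$ exists'' do not appear in \cite{Rob}. The construction there may report that there is no diagram, and \cite[Proposition~4.17]{Rob} asserts that this never happens for the zip diagram. Example~\ref{ex:fail} shows that it does happen, and that the algorithm can ask for more plusses than any diagram has. So the proviso cannot be removed.

We deduce Theorem~\ref{thm:main} from an exact formula that needs no proviso. Each plus corresponds to a box $p$ of a skew shape $\R_w$, and excited moves carry it through an interval of levels $\alpha(p),\dots,\beta(p)$. Define the \mydef{layers}
\[L_t:=\{p\in\R_w : \alpha(p)<t\leq\beta(p)\},\qquad t\in\ZZ.\]
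A \mydef{diagonal} is a set of boxes running strictly down and to the right, and $\width(Y)$ is the size of a longest diagonal in $Y$.

\begin{theorem}\label{thm:width}
For all $321$-avoiding permutations $v\geq w$,
\[\reg(\KL)=\sum_{t\in\ZZ}\width(L_t).\]
\end{theorem}

The proof also constructs a largest diagram for every pair, as hoped for in \cite[Remark~4.20]{Rob}.

\begin{example}\label{ex:intro}
Take $v=789123456$ and $w=257134689$, so $\inv(w)=8$. Here $\beta=0$ on every box. Shown below are the values of $\alpha$ on $\R_w$, the initial diagram $\Dtop$, and a largest diagram.
\[\ytableausetup{boxsize=1.4em}
\begin{ytableau} 0\\ 0&-1&-1\\ 0&-1&-1&-2\end{ytableau}
\qquad
\begin{ytableau} +&{}&+&+&{}&+\\ +&{}&+&+&{}&{}\\ +&{}&{}&{}&{}&{}\end{ytableau}
\qquad
\begin{ytableau} +&{}&+&+&{}&+\\ +&+&{}&+&+&{}\\ +&+&+&{}&{}&{}\end{ytableau}
\]
The layer $L_{-1}$ is the box marked $-2$, and $L_0$ consists of the five boxes with negative entries. The regularity is therefore $1+2=3$, and the last diagram has $8+3$ plusses.
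\end{example}

\begin{corollary}\label{cor:a}
Theorem~\ref{thm:main} remains true with the $a$-invariant in place of the regularity and $\inv(v)$ in place of $\inv(w)$. Moreover,
\[a(\KL)=\inv(w)-\inv(v)+\sum_{t\in\ZZ}\width(L_t).\]
\end{corollary}

\subsection{Context in Literature}
The closest earlier work is \cite{Rob}, from which we take the diagrams and the zip algorithm but none of the results. Regularity formulas for Grassmannian and vexillary matrix Schubert varieties appear in \cite{RRRSW,RRW}. The vexillary formula of Rajchgot--Robichaux--Weigandt is also a sum of lengths of longest antidiagonals, and Theorem~\ref{thm:width} is an analogue of it. Pechenik--Speyer--Weigandt \cite{PSW} treat arbitrary matrix Schubert varieties.

Graham--Kreiman \cite{GK} encode $K$-theoretic excited Young diagrams for Grassmannians by set-valued tableaux. Similar tableaux for $321$-avoiding permutations appear in \cite{ACT,Mat}. Section~\ref{sec:comb} adapts this encoding, with proofs.

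Construction~\ref{con:DU} is a form of the transfer map of Stanley \cite{Sta} and Ardila--Bliem--Salazar \cite{ABS}. The chain inequalities behind it correspond to the zig-zag criterion of \cite[Proposition~4.14]{Rob}. Splitting such inequalities into one antichain per level is the idea of the Minkowski decomposition of marked chain polytopes \cite{Fou}. The existence of a greatest maximum antichain goes back to Dilworth \cite{Dil}.

We rely on two published results, stated as Propositions~\ref{prop:heap} and~\ref{prop:reg}. The first is the classical description of the reduced words of a $321$-avoiding permutation. The second is the algebraic formula from which \cite{Rob} also starts.

\subsection{Outline}
Section~\ref{sec:comb} encodes diagrams by tableaux, and Section~\ref{sec:alg} recalls the algebra. Section~\ref{sec:width} finds the largest diagrams, which is all that Theorem~\ref{thm:width} requires. Sections~\ref{sec:zip} and~\ref{sec:compare} compare them with the zip diagram, and Section~\ref{sec:proofs} concludes.

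\section{Combinatorial Background}\label{sec:comb}
Throughout, $v\geq w$ are $321$-avoiding permutations in $S_n$.

Boxes are elements of $\ZZ^2$ in matrix coordinates. Write $(i,j)\preceq(i',j')$ if $i\leq i'$ and $j\geq j'$, so that the order increases toward the lower left. Its antichains are the diagonals. A set is \mydef{convex} if it contains every box between two of its boxes. Comparable boxes of a convex set are joined within it by a path of down and left steps. A \mydef{filter} of $Y$ is a subset closed under passing to greater boxes of $Y$. Filters of convex sets are convex.

The \mydef{label} of $(i,j)$ is $i+j-1$. Boxes whose labels differ by at most one are comparable. We \mydef{read} boxes row by row from the top, and from right to left in each row. This order refines $\preceq$. Put $\eps:=(1,-1)$. Then
\begin{equation}\label{eq:mono}
p\prec q\ \text{ and }\ t\leq t'\quad\Longrightarrow\quad p+t\eps\prec q+t'\eps.
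\end{equation}

\subsection{Skew shapes and pipes}
Let $u$ avoid $321$, and let $e_1<\dots<e_k$ be the indices with $u(e_i)>e_i$. Define $\R_u$ to be the set whose $i$th row consists of the boxes labeled $e_i,\dots,u(e_i)-1$. Since $u(e_1)<\dots<u(e_k)$, both ends of the rows move weakly right as $i$ grows. Hence $\R_u$ is convex.

The rows of $\R_u$ are the nonempty rows of the Rothe diagram of $u$, with their usual labels. Thus $|\R_u|=\inv(u)$, the number of inversions. This is the shape $\R_u$ of \cite{Rob}, with each connected component shifted right by the number of earlier fixed points of $u$. The shift affects nothing below.

\begin{proposition}[{\cite[Section~2]{BJS}, \cite{Ste}}]\label{prop:heap}
If $u$ avoids $321$, its reduced words are exactly the label sequences of the linear extensions of $(\R_u,\preceq)$.
\end{proposition}

The \mydef{Demazure product} of a word $(i_1,i_2,\dots)$ is found by multiplying the simple transpositions $s_{i_1},s_{i_2},\dots$ from left to right, skipping any factor that would shorten the product. Let $\KPipes(v,w)$ be the set of subsets of $\R_v$ whose labels, in reading order, have Demazure product $w$.

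A \mydef{tableau} $X$ assigns to each $p\in\R_w$ a nonempty set $X(p)$ of integers, called \mydef{levels}, such that
\begin{enumerate}[(T1)]
\item $p+t\eps\in\R_v$ for all $t\in X(p)$, and
\item $\max X(p)\leq\min X(q)$ whenever $p\prec q$.
\end{enumerate}
Put $\Phi(X):=\{p+t\eps : p\in\R_w,\ t\in X(p)\}$. The listed boxes are distinct by \eqref{eq:mono}, so $|\Phi(X)|=\sum_p|X(p)|$.

\begin{lemma}\label{lem:tab}
The elements of $\KPipes(v,w)$ are exactly the sets $\Phi(X)$ for tableaux $X$.
\end{lemma}
\begin{proof}
Call a list of boxes of $\R_w$ \emph{admissible} if every box occurs, and all occurrences of $p$ precede all occurrences of $q$ whenever $p\prec q$. Equivalently, the first occurrences form a linear extension, and each repeated box is maximal among the boxes listed so far.

Suppose an initial segment $I$ of a linear extension has product $u$. By Proposition~\ref{prop:heap}, the reduced words of $u$ are the label sequences of the linear extensions of $I$. (Append a fixed ordering of $\R_w-I$, and note that an order ideal is determined by its multiset of labels.) So $s_i$ shortens $u$ exactly when $I$ has a maximal box labeled $i$. It follows that a word has Demazure product $w$ if and only if it is the label sequence of an admissible list, with the skipped letters corresponding to the repetitions.

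Given $X$, read $\Phi(X)$ and replace each $p+t\eps$ by $p$. The resulting list is admissible by \eqref{eq:mono}.

Conversely, match the boxes of $P\in\KPipes(v,w)$ with an admissible list. A box matched with $p$ has the form $p+t\eps$; let $X(p)$ collect these $t$. It suffices to check (T2) when $q$ is immediately left of or below $p$. In that case $t>t'$ implies $q+t'\eps\prec p+t\eps$, so admissibility forbids $t\in X(p)$ and $t'\in X(q)$.
\end{proof}

We regard single-valued tableaux as order-preserving maps $x:\R_w\to\ZZ$. They exist because $v\geq w$, and they are closed under pointwise minimum and maximum. Let $\alpha$ be the least and $\beta$ the greatest. For any tableau $X$, both $\min X$ and $\max X$ are single-valued tableaux. Since $\R_v$ is convex, we may therefore replace (T1) by
\begin{equation}\label{eq:range}
X(p)\subseteq[\alpha(p),\beta(p)]\quad\text{for all }p\in\R_w.
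\end{equation}

\subsection{Skew Excited Young Diagrams}\label{sec:seyd}
We draw subsets of $\R_v$ with plusses. Let $\Dtop:=\Phi(\alpha)$. This is the earliest subword of the word of $\R_v$ that is a reduced word for $w$.

Suppose a $2\times2$ square of $\R_v$ contains just one plus, in its upper right box $b$. An \mydef{excited move} transfers this plus to $b+\eps$. A \mydef{$K$-excited move} keeps it and adds a plus at $b+\eps$. The set $\KSEYD(v,w)$ consists of all diagrams obtainable from $\Dtop$ by these moves.

\begin{proposition}\label{prop:seyd}
We have $\KSEYD(v,w)=\KPipes(v,w)$. The diagrams obtained by excited moves alone are the $\Phi(x)$ with $x$ single-valued.
\end{proposition}
\begin{proof}
In a move, every plus read between $b$ and $b+\eps$ has a label differing from that of $b$ by at least two. So moves preserve the Demazure product.

Conversely, let $X\neq\alpha$ be a tableau. Choose $p$ minimal with $X(p)\neq\{\alpha(p)\}$, and let $t$ be the least element of $X(p)$ exceeding $\alpha(p)$. Replacing $t$ by $t-1$ in the set $X(p)$ gives a tableau $X'$.

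The square from $p+(t-1)\eps$ to $p+t\eps$ lies in $\R_v$ by convexity. Any plus of $\Phi(X')$ in it comes from a box $q$ comparable to $p$, as one sees from the labels. By \eqref{eq:mono}, neither $q\prec p$ nor $q\succ p$ is possible. So the only plus in the square is $p+(t-1)\eps$. Hence $\Phi(X)$ arises from $\Phi(X')$ by one move, which is $K$-excited exactly when $t-1\in X(p)$. Induction on $\sum_p\sum_{t\in X(p)}(t-\alpha(p))$ proves both claims.
\end{proof}

Excited moves preserve the order of the plusses with a given label. So the plus that starts at $\hat p:=p+\alpha(p)\eps$ is found at $p+x(p)\eps$ in $\Phi(x)$. We call it \emph{the plus $p$}.

\section{Regularity of Kazhdan--Lusztig Varieties}\label{sec:alg}
Let $M^{(v)}$ be the $n\times n$ matrix with $1$ in each position $(i,v(i))$, a variable $z_{ij}$ wherever $j<v(i)$ and $i<v^{-1}(j)$, and $0$ elsewhere. Let $\mathbb{C}[{\bf z}^v]$ be the polynomial ring in these variables. The \mydef{Kazhdan--Lusztig ideal} $J_{v,w}$ is generated by the minors of size $1+|\{k\leq i : w(k)\leq j\}|$ in the upper left $i\times j$ submatrix of $M^{(v)}$, for all $i,j$.

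The \mydef{regularity} of a graded module is the largest $j-i$ for which the $i$th term of its minimal free resolution has a generator of degree $j$. For a Cohen--Macaulay quotient of a polynomial ring, the \mydef{$a$-invariant} is the regularity minus the Krull dimension.

\begin{proposition}[{\cite[Theorem~4.5]{WY12}, \cite[Proposition~6.4]{RRW}}]\label{prop:reg}
The ring $\KL$ is standard graded and Cohen--Macaulay of dimension $\inv(v)-\inv(w)$, and
\[\reg(\KL)=\max\{|P| : P\in\KPipes(v,w)\}-\inv(w).\]
\end{proposition}

\section{Main Construction and Proofs}\label{sec:main}

\subsection{Largest diagrams}\label{sec:width}
We first build a diagram with a prescribed number of surplus plusses at each box.

\begin{construction}\label{con:DU}
Given $U:\R_w\to\ZZ_{\geq0}$, define recursively
\[x_U(q):=\max\big(\{\alpha(q)\}\cup\{x_U(p)+U(p) : p\prec q\}\big),\]
and put $X_U(q):=\{x_U(q),\dots,x_U(q)+U(q)\}$. Then (T2) holds. If $x_U+U\leq\beta$, then $X_U$ is a tableau by \eqref{eq:range}, and we set $D_U:=\Phi(X_U)$. Otherwise $D_U$ \mydef{does not exist}.
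\end{construction}

This is \cite[Construction~4.11]{Rob} in closed form. Each plus $q$ advances just far enough to leave room for the plusses before it, and then undergoes $U(q)$ successive $K$-excited moves. When $D_U$ exists, it lies in $\KSEYD(v,w)$ and has $\inv(w)+\sum_pU(p)$ plusses.

Write $\one_A$ for the indicator function of a set $A$.

\begin{theorem}\label{thm:max}
Choose any longest diagonal $A_t$ in each layer $L_t$, and let $U=\sum_t\one_{A_t}$. Then $D_U$ exists, and
\[\max\{|D| : D\in\KSEYD(v,w)\}=|D_U|=\inv(w)+\sum_t\width(L_t).\]
\end{theorem}
\begin{proof}
For a tableau $X$, let $B_t:=\{p : t\in X(p),\ t>\min X(p)\}$. By \eqref{eq:range}, $B_t\subseteq L_t$. If $p\prec q$ both lay in $B_t$, we would have $t\leq\max X(p)\leq\min X(q)<t$. So $B_t$ is a diagonal, and
\[|\Phi(X)|-\inv(w)=\sum_t|B_t|\leq\sum_t\width(L_t).\]
By Lemma~\ref{lem:tab} and Proposition~\ref{prop:seyd}, this bounds every diagram.

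It remains to show that $D_U$ exists. Unwinding the recursion at $q$ gives a chain $p_1\prec\dots\prec p_k=q$ with
\[x_U(q)+U(q)=\alpha(p_1)+U(p_1)+\dots+U(p_k).\]
Each $A_t$ meets this chain at most once, and only if $\alpha(p_1)<t\leq\beta(q)$. Hence $U(p_1)+\dots+U(p_k)\leq\beta(q)-\alpha(p_1)$, which says that $x_U(q)+U(q)\leq\beta(q)$.
\end{proof}

\subsection{The zip algorithm}\label{sec:zip}
We now recall the definitions of \cite[Section~4]{Rob} and translate them into levels.

Let $a_1,\dots,a_k$ and $b_1,\dots,b_k$ be longest diagonals of a finite set $Y$, listed from upper left to lower right. Then $a_i$ and $b_i$ are comparable. Indeed, if $a_i$ were strictly above and left of $b_i$, say, then $a_1,\dots,a_i,b_i,\dots,b_k$ would be a longer diagonal. Taking the greater of $a_i,b_i$ for each $i$ again gives a diagonal. So $Y$ has a bottommost and leftmost longest diagonal $\low(Y)$. It is characterized by the property that every box of every longest diagonal is $\preceq$ one of its boxes. Two consequences are immediate:
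\begin{enumerate}[(L1)]
\item if $\low(Y)\subseteq Y'\subseteq Y$, then $\low(Y')=\low(Y)$;
\item if $Y_1,\dots,Y_r$ are mutually incomparable, then $\low(\bigcup_iY_i)=\bigcup_i\low(Y_i)$.
\end{enumerate}

Let $p,q$ be plusses of $\Dtop$, with $p$ read no later than $q$. Their \mydef{gap}, written $\gap(p,q)=\gap(q,p)$, is the least $g$ with the following property. Some sequence of excited moves advances $p$ by $g$ steps and yields a diagram containing a path of down and left steps from the plus $p$ to the box $\hat q$. If there is no such $g$, the gap is $\infty$.

Let $p_W$ be the first plus of $\Dtop$, in reading order, that lies immediately left of a box that $p$ can reach. Define $p_S$ likewise with ``below'' in place of ``left of''. If neither exists, $p$ is a \mydef{corner}, and $T(p)$ is the number of successive excited moves that can be made at $p$ alone. Otherwise $T(p)$ is the minimum of $T(q)+\gap(p,q)$ over those $q\in\{p_W,p_S\}$ that exist.

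\begin{construction}[{\cite[Construction~4.4]{Rob}}]\label{con:zip}
Begin with $E=\Dtop$, $f=T$ and $F=0$. Repeat the following round until $E$ is empty.
\begin{enumerate}
\item Let $Q$ be the union of $\low(Y)$ over the connected components $Y$ of $E$. Define $\Lambda\subseteq Q$ by omitting exactly those boxes that have finite gap to a box of $\Lambda$ read later. In the first round, each omitted box $p$ receives $F(p)=\gap(p,d)$, where $d$ is the rightmost box of $\Lambda$ at finite gap from $p$.
\item Link two boxes of $\Lambda$ if some corner has the same finite gap to both. On each class $C$ of the equivalence relation so generated, set $F$ equal to $m_C:=\min_Cf$.
\item Keep in $E$ only the boxes $p$ such that $p\succ d$, $\gap(d,p)=0$ and $f(p)>m_C$ for some class $C$ and some $d\in C$. Replace $f(p)$ by $f(p)-m_C$.
\end{enumerate}
The \mydef{zip diagram} is $\Kzip(v,w):=D_F$.
\end{construction}

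Let $Q^{(0)}$ be the set $Q$ of the first round. The pair $v,w$ is \mydef{lower decomposable} if
\begin{enumerate}[(i)]
\item the plusses in each column of $\Dtop$ are consecutive, and
\item any two plusses of $\Dtop$ lying weakly to the lower left of $Q^{(0)}$ have gap $0$ or $\infty$.
\end{enumerate}
We will need only (ii).

Call the connected components of the sets $\alpha^{-1}(t)\subseteq\R_w$ \mydef{blocks}. They are convex, since $\alpha$ is order-preserving.

\begin{lemma}\label{lem:dict}
\leavevmode
\begin{enumerate}[(a)]
\item The connected components of $\Dtop$ are the images of the blocks under $p\mapsto\hat p$.
\item Two plusses have finite gap exactly when they are $p\preceq q$ with $\alpha(q)\leq\beta(p)$. Their gap is then $\alpha(q)-\alpha(p)$. In particular, gap $0$ means comparable and in the same block.
\item We have $T=\beta-\alpha$. The corners are the maximal boxes of $\R_w$, and every $p$ has finite gap to some corner.
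\end{enumerate}
\end{lemma}
\begin{proof}
Suppose the plus $q$ is immediately left of or below the plus $p$ in some $\Phi(x)$. The labels make $p$ and $q$ comparable, and \eqref{eq:mono} gives $p\prec q$. The displacement $(q-p)+(x(q)-x(p))\eps$ is a unit step, so $x(p)=x(q)$ and $p,q$ are adjacent in $\R_w$. Taking $x=\alpha$ proves (a). It also follows that a path of down and left steps in $\Phi(x)$ joins the plus $p$ to the plus $q$ exactly when $p\preceq q$ and $x(p)=x(q)$.

For (b), suppose such a path joins the plus $p$ to the box $\hat q$, occupied in $\Phi(x)$ by the plus $q'$. Then $q'$ has the label of $q$, and $q'\succ q$ is excluded by \eqref{eq:mono}. So $p\preceq q'\preceq q$ and $\beta(p)\geq x(p)=x(q')\geq\alpha(q)$. Conversely, suppose $p\preceq q$ and $\alpha(q)\leq\beta(p)$. Replace $\alpha(r)$ by $\max(\alpha(r),\alpha(q))$ for all $r\succeq p$. This gives a tableau $x$ with $x(p)=x(q)=\alpha(q)$.

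For (c), let $q_0$ be the box immediately left of $p$. Suppose $\hat q=q_0+t\eps$ with $\alpha(p)\leq t\leq\beta(p)$. Then $q\succ p$ by \eqref{eq:mono}, so $q\succeq q_0$. Hence $q_0\in\R_w$ and $\alpha(q_0)\leq\alpha(q)\leq t$. Thus $p_W$ exists exactly when $q_0\in\R_w$ and $\alpha(q_0)\leq\beta(p)$, and then $p_W=q_0$. The same argument applies to $p_S$. So $p_W$ and $p_S$ are the boxes covering $p$ at finite gap.

A maximal box $p$ is therefore a corner. It can advance alone to level $\beta(p)$, so $T(p)=\beta(p)-\alpha(p)$. For any other $p$, the value $\beta(p)$ is the minimum of $\beta(q)$ over the boxes $q$ covering $p$, since otherwise convexity would let us increase it. A box attaining this minimum has finite gap to $p$. So $p$ is not a corner, and $T(p)=\beta(p)-\alpha(p)$ by downward induction. Following such covers leads to a corner $c\succeq p$ with $\beta(c)=\beta(p)$, which has finite gap to $p$.
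\end{proof}

\subsection{The zip algorithm finds longest diagonals}\label{sec:compare}
The next lemma describes the effect of one round.

\begin{lemma}\label{lem:peel}
Let $E$ be a finite convex set. Link two boxes of $\low(E)$ if they have a common upper bound in $E$. For each resulting class $C$, let $E_C$ be the filter of $E$ that it generates. Then the sets $E_C$ are mutually incomparable, and every filter $G$ of $E$ satisfies
\[\low(G)=\bigcup_{C\subseteq G}C\ \cup\ \bigcup_{C\not\subseteq G}\low\big((G\cap E_C)-C\big).\]
\end{lemma}
\begin{proof}
If $p\in E_C$, $q\in E_{C'}$ and $p\preceq q$, then $q$ links $C$ to $C'$. This proves the first claim.

Put $A=\low(E)$ and $B=\low(G)$. Let $B'$ be the part of $B$ outside $\bigcup_CE_C$, and let $A'$ consist of the boxes of $A$ that are greater than a box of $B'$. Then $(A-A')\sqcup B'$ is a diagonal in $E$, so $|B'|\leq|A'|$. No box of $A'$ is $\preceq$ a box of $B$, as $B$ is a diagonal. No box of $A'$ is greater than a box of $B-B'$, as $A$ is a diagonal. So $(B-B')\sqcup A'$ is a diagonal in $G$, and it is a longest one. Each box of $A'$ is then $\preceq$ a box of $B$, which forces $A'=\emptyset$ and $B'=\emptyset$.

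By (L1) and (L2), $\low(G)=\bigcup_C\low(G\cap E_C)$. The case $G=E$ gives $\low(E_C)=C$, which settles the classes $C\subseteq G$. For $C\not\subseteq G$, it suffices by (L1) to show that $H:=\low(G\cap E_C)$ misses $C$.

Suppose not, and list $C$ as $d_1,\dots,d_k$ from upper left to lower right. Some two consecutive boxes have exactly one member in $H$. Reflection in an antidiagonal preserves $\preceq$ and reverses this list, so we may assume $d_i\in H$ and $d_{i+1}\notin H$. Some linked pair $d_h,d_j$ has $h\leq i<j$, and its common upper bound is $\succeq d_i+(1,0)$. Hence $d_i+(1,0)\in G\cap E_C$.

By the definition of $H$, replacing $d_i$ with $d_i+(1,0)$ does not give a diagonal. So $H$ has a box $b$ in the row just below $d_i$ and strictly right of $d_i$. This box is $\succeq$ some box of $C$, which can only be $d_{i+1}$, lying in the same row as $b$. As $b\neq d_{i+1}$, replacing $d_{i+1}$ with the greater box $b$ turns $C$ into another longest diagonal of $E_C$. This contradicts $\low(E_C)=C$.
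\end{proof}

\begin{proposition}\label{prop:zip}
Assume condition {\rm(ii)}, and put $A_t:=\bigcup_\Gamma\low(\Gamma\cap L_t)$, where $\Gamma$ runs over the blocks. Then $A_t$ is a longest diagonal of $L_t$, and $F=\sum_t\one_{A_t}$.
\end{proposition}
\begin{proof}
We identify $\Dtop$ with $\R_w$ and use Lemma~\ref{lem:dict} throughout. Let $Z$ be the filter of $\R_w$ generated by $Q^{(0)}=\bigcup_\Gamma\low(\Gamma)$. By (ii) and \eqref{eq:mono}, every gap within $Z$ is $0$ or $\infty$. By Lemma~\ref{lem:peel}, $\low(G)\subseteq Z$ for every filter $G$ of a block.

The set $\Gamma\cap L_t$ is empty for $t\leq\alpha(\Gamma)$. For $t=\alpha(\Gamma)+k$ with $k\geq1$, it is the filter $\{p\in\Gamma : T(p)\geq k\}$ of $\Gamma$. Thus $A_t\subseteq Z$. Comparable boxes of $L_t$ have finite gap. So comparable boxes of $A_t$ lie in one block, and are therefore equal. Hence $A_t$ is a diagonal, and it is longest in $L_t$ because it is longest in each $\Gamma\cap L_t$.

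Now consider a round of Construction~\ref{con:zip}. Assume that each $E\cap\Gamma$ is a filter of $\Gamma$ on which $f$ is order-preserving, as is true initially. By (L2), $Q=\bigcup_\Gamma\low(E\cap\Gamma)\subseteq Z$. Distinct boxes of $Q$ cannot have gap $0$, so $\Lambda=Q$.

Each box of $Z$ has finite gap to some corner, and every such corner lies in $Z$ and hence in the same block. So two boxes of $Q$ are linked exactly when they lie in one block and have a common upper bound there. The classes are thus those of Lemma~\ref{lem:peel} for the sets $E\cap\Gamma$, and the round produces
\[E'=\bigsqcup_C\{p\in E_C-C : f(p)>m_C\},\qquad f'=f-m_C\ \text{ on }E'\cap E_C.\]
The assumption therefore holds again for $E'$ and $f'$.

Finally, define
\[N(E,f):=\sum_\Gamma\sum_{k\geq1}\one_{\low(\{p\in E\cap\Gamma\,:\,f(p)\geq k\})}.\]
A class $C$ lies in the filter $\{f\geq k\}$ exactly when $k\leq m_C$. So Lemma~\ref{lem:peel} and (L2) give
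\[N(E,f)=\sum_Cm_C\one_C+N(E',f').\]
The round adds $\sum_Cm_C\one_C$ to $F$, so it leaves $F+N(E,f)$ unchanged. This function equals $\sum_t\one_{A_t}$ at the start and $F$ at the end.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:width} and Corollary~\ref{cor:a}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The formula for the regularity combines Propositions~\ref{prop:seyd} and~\ref{prop:reg}. If $\Kzip(v,w)=D_F$ exists, it lies in $\KSEYD(v,w)$, which gives the inequality. If the pair is lower decomposable, Proposition~\ref{prop:zip} shows that $F$ is one of the functions $U$ of Theorem~\ref{thm:max}. So $D_F$ exists and is a largest diagram.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width} and Corollary~\ref{cor:a}]
Propositions~\ref{prop:seyd} and~\ref{prop:reg} and Theorem~\ref{thm:max} give the theorem. Subtracting the dimension $\inv(v)-\inv(w)$ gives the corollary.
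\end{proof}

We close with two pairs that are not lower decomposable.

\begin{example}
Consider the pair of \cite[Example~4.19]{Rob}, for which the zip algorithm gives the lower bound $5$:
\begin{align*}
v&=(5,10,11,12,1,13,2,3,14,4,6,7,8,9),\\
w&=(1,2,5,6,10,3,4,11,7,13,8,9,12,14).
\end{align*}
The rows of $\R_w$ occupy columns $3$--$4$, $3$--$4$, $3$--$7$, $5$--$7$ and $6$--$8$. We have $\beta=1$ everywhere, while $\alpha=-1$ on the rectangle $\{3,4\}\times\{5,6,7\}$ and $\alpha=0$ elsewhere. So $L_0$ is this rectangle and $L_1=\R_w$. Theorem~\ref{thm:width} gives the regularity $2+5=7$, matching the value found there.
\end{example}

\begin{example}\label{ex:fail}
Return to Example~\ref{ex:intro}, and name plusses by their positions in $\Dtop$. The three connected components give
\[Q^{(0)}=\{(3,1)\}\cup\{(1,3),(2,4)\}\cup\{(1,6)\}.\]
By Lemma~\ref{lem:dict}, the last three plusses have gaps $1$, $1$ and $2$ to $(3,1)$. So $\Lambda=\{(3,1)\}$, and $F$ takes the values $1,1,2$ on those plusses. Since $T(3,1)=0$, the algorithm stops with $\sum_pF(p)=4$. The regularity is $3$, so $\Kzip(v,w)$ does not exist, and the numerical lower bound of \cite[Theorem~4.9]{Rob} also fails for this pair.

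The obstruction is the chain formed by $(1,6)$ and $(2,4)$, which asks for three $K$-excited moves and has room for two. It is a zig-zag containing two boxes of $Q^{(0)}$, a possibility that the proof of \cite[Proposition~4.17]{Rob} excludes.
\end{example}

\end{document}
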